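\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\TB}{\otimes^mT^\star_X\langle B\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic tensors and smooth metrics]
{Slopes of logarithmic tensors on compact K\"ahler manifolds: a proof with
smooth metrics}
\author{Claude}
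\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a reduced simple normal crossing divisor on a compact K\"ahler
manifold $X$, and let $\{\alpha\}$ be a nef class such that
$c_1(K_X+B)+\{\alpha\}$ is pseudo-effective. Campana and P\u aun proved that the
slope of a subsheaf of $\TB$ with respect to a K\"ahler class is at most $m$
times the degree of $c_1(K_X+B)+\{\alpha\}$. We give a short proof, whose only
deep ingredient is Yau's theorem for smooth volume forms. It involves no conic or
cusp metrics, no uniform $C^0$ or Laplacian estimate, and no approximation by
currents with analytic singularities. The idea is to measure logarithmic vector
fields by the sum of a K\"ahler metric and a small Hermitian metric on the
logarithmic tangent bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this note, $X$ is a connected compact K\"ahler manifold of dimension
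$n$, and $B$ is a reduced divisor on $X$ with simple normal crossings, possibly
zero. In local coordinates such that $B=(z^1\cdots z^p=0)$, the logarithmic
tangent bundle $E:=T_X\langle B\rangle$ has the frame
$$z^1\frac{\partial}{\partial z^1},\dots,z^p\frac{\partial}{\partial z^p},
\frac{\partial}{\partial z^{p+1}},\dots,\frac{\partial}{\partial z^n}.$$
The natural map $\iota:E\to T_X$ is an isomorphism outside $B$. The dual of $E$
is denoted by $T^\star_X\langle B\rangle$; its determinant is $K_X+B$.

We wish to bound the degrees of the subsheaves of $\TB$. For any Hermitian
vector bundle, such a bound follows from an upper bound for the mean curvature.
Now the mean curvature of $T_X$, endowed with a K\"ahler metric, is the Ricci
form, and this can be prescribed by Yau's theorem. The resulting method is due to
I.~Enoki \cite{Eno88}. By extending it to pairs, F.~Campana and M.~P\u aun
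obtained the following result.

\begin{theo}[\cite{CP16}]\label{main}
Let $\alpha$ be a smooth closed real $(1,1)$-form on $X$ which is semi-positive,
or more generally whose class is nef. Assume that $c_1(K_X+B)+\{\alpha\}$ is
pseudo-effective. Then for every $m\geq1$, every non-zero coherent subsheaf
$\cF\subset\TB$ and every K\"ahler form $\omega_0$, we have
\begin{equation}\label{slope}
\frac1{\rk\cF}\int_Xc_1(\cF)\wedge\omega_0^{n-1}\leq
m\int_X\big(c_1(K_X+B)+\{\alpha\}\big)\wedge\omega_0^{n-1}.
\end{equation}
\end{theo}

\noindent They deduced from it a criterion which they had first established in
\cite{CP15}.

\begin{theo}[\cite{CP15,CP16}]\label{big}
If $X$ is projective and $\TB$ contains a big line bundle for some $m\geq1$,
then $K_X+B$ is big.
\end{theo}

Our purpose is to give a simpler proof of Theorem \ref{main}. Enoki's method
meets two obstacles here. First, a K\"ahler metric $\omega$, viewed as a metric
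on $E$, degenerates along $B$. Second, smoothing the current provided by the
hypothesis creates errors, which have to be integrated against the unknown
measure $\omega_0\wedge\omega^{n-1}$. In \cite{CP16} both are overcome by the
uniform two-sided estimates of \cite{CGP13} for approximate conic metrics. These
are combined with Demailly's regularization theorem \cite{Dem92}, a separate
treatment of the divisorial singularities, and a cut-off argument along $B$.

We remove the two obstacles at once, by changing the metric on the bundle. If
$\omega=\omega_0+\ddc\varphi$ with $\sup_X\varphi=0$, we endow $E$ with
\begin{equation}\label{idea}
h=\iota^\star\omega+t^2e^{-A\varphi}g,
\end{equation}
where $g$ is a fixed smooth metric on $E$, the constant $A$ bounds its curvature,
and $t>0$ is small. This metric is smooth and non-degenerate on the whole of $X$,
so that no boundary term appears. Moreover $h\geq t^2g$, hence the errors can be
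measured with $g$ and integrated against $\omega^n$, which is the measure we
prescribe. Thus they only need to be small in $L^1$, and for this convolutions
and a partition of unity are enough.

The metrics $\omega$ are constructed in Section 2, and Theorem \ref{main} is
proved in Section 3. For completeness, Section 4 recalls how Theorem \ref{big}
follows; that argument is the one of \cite{CP16}.

Several ingredients are borrowed. The volume forms in \eqref{MA} are a simplified
version of those of \cite{CP16}, where the idea of lowering slightly the
coefficients of $B$ also appears. Steps 3 and 4 of our proof follow
\cite{Eno88,CP16}. The curvature inequality for a sum of two metrics is
classical, cf.\ \cite{Wu73}, and the weight $e^{-A\varphi}$ is familiar from the
second order estimate of Aubin and Yau. What seems to be new is the use of
\eqref{idea} as a substitute for all a priori estimates.

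Among related works, J.~Cao \cite{Cao13} applies Yau's theorem when $B=0$ and
$K_X$ or $-K_X$ is nef; neither obstacle arises in this case. For log canonical
pairs, H.~Guenancia \cite{Gue16} and Guenancia--Taji \cite{GT22} prove
semistability theorems by means of singular K\"ahler metrics and estimates for
them. A different approach goes through foliations; see \cite{CP19,Sch17} for
projective pairs and \cite{Ou25,CaP25} for K\"ahler manifolds. It applies to
arbitrary movable classes, which we do not treat, but it rests on algebraicity
criteria for leaves and on the positivity of relative canonical bundles.

\section{Pseudo-effective classes and Ricci curvature}

We fix the K\"ahler form $\omega_0$, which defines the $L^1$ norms below. We put
$\ddc=\frac{\sqrt{-1}}{2\pi}\partial\dbar$ and $\Ric\omega=-\ddc\log\omega^n$,
and we normalize curvature tensors so that their trace represents $c_1$. A real
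$(1,1)$-form $\gamma$ is identified with a Hermitian form on $T_X$, so that
$(\tr_\omega\gamma)\,\omega^n=n\,\gamma\wedge\omega^{n-1}$. \emph{We use the same
symbol $\gamma$ for the Hermitian form $\iota^\star\gamma$ on $E$.} The letter
$C$ denotes positive constants which do not depend on the index $k$.

Our main tool is the following.

\begin{theo}[\cite{Yau78}]\label{yau}
For every smooth real function $F$ on $X$ there exist a constant $c>0$ and a
K\"ahler metric $\omega=\omega_0+\ddc\varphi$, with $\varphi$ smooth, such that
$\omega^n=c\,e^F\omega_0^n$.
\end{theo}

The class of a smooth closed real $(1,1)$-form $\gamma$ is \emph{nef} if it is a
limit of K\"ahler classes. It is \emph{pseudo-effective} if
$\gamma+\ddc\psi\geq0$ in the sense of currents, for some $\psi\in L^1(X)$. We
need two basic facts from potential theory, cf.\ \cite{GZ17}. First, such a
function $\psi$ is bounded from above and lies in the Sobolev space $W^{1,1}$,
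since it is locally the sum of a subharmonic function and a smooth one. Second,
by Green's formula for $\omega_0$, we have
\begin{equation}\label{green}
\|\varphi\|_{L^1}\leq C(X,\omega_0)\qquad\text{if }\ \omega_0+\ddc\varphi\geq0
\ \text{ and }\ \sup_X\varphi=0.
\end{equation}

The following elementary statement will replace the regularization theorem of
\cite{Dem92}.

\begin{lem}\label{reg}
If $\{\gamma\}$ is pseudo-effective, there exist smooth functions $\psi_k\leq0$,
bounded in $L^1$, and continuous functions $\nu_k>0$, tending to $0$ in $L^1$,
such that $\gamma+\ddc\psi_k\geq-\nu_k\omega_0$.
\end{lem}

\begin{proof}
Choose $\psi\leq0$ with $\gamma+\ddc\psi\geq0$, and a finite partition of unity
$(\chi_j)$ subordinate to coordinate charts. Let $\psi_{j,k}\leq0$ be the
convolution of $\psi$, in the $j$-th chart, with a standard mollifier of radius
$1/k$, for $k$ large. Near the support of $\chi_j$ we have $\psi_{j,k}\to\psi$ in
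$W^{1,1}$, and $\gamma+\ddc\psi_{j,k}\geq-\frac Ck\omega_0$ because $\gamma$ is
smooth. Hence $\psi_k:=\sum_j\chi_j\psi_{j,k}$ converges to $\psi$ in $L^1$ and
satisfies $\gamma+\ddc\psi_k\geq R_k-\frac Ck\omega_0$, where
$$R_k:=\frac{\sqrt{-1}}{2\pi}\sum_j\big(\psi_{j,k}\,\partial\dbar\chi_j
+\partial\chi_j\wedge\dbar\psi_{j,k}+\partial\psi_{j,k}\wedge\dbar\chi_j\big).$$
The forms $R_k$ converge in $L^1$ to the same expression with $\psi$ in place of
each $\psi_{j,k}$, and this is zero since $\sum_j\chi_j=1$. We take
$\nu_k:=|R_k|_{\omega_0}+C/k$.
\end{proof}

Let $s$ be the canonical section of $\cO(B)$. We fix a smooth metric on $\cO(B)$,
with curvature form $\theta$, and we put $\ell:=\log|s|^2$; thus
$\ddc\ell=-\theta$ outside $B$. We also fix a smooth Hermitian metric $g$ on $E$.
Locally, $\ell-\log|z^1\cdots z^p|^2$ is smooth. It follows that $\ell$ is
integrable, that $|s|^{-2b}$ is integrable for $b<1$, and that $\partial\ell$
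extends to a smooth section of $E^\star$. After multiplying $g$ by a small
constant, we read in the local frame of $E$ the inequalities
\begin{equation}\label{compare}
|s|^2g\leq\omega_0\leq Cg,\qquad
\sqrt{-1}\,\partial\ell\wedge\dbar\ell\leq Cg.
\end{equation}

\begin{prop}\label{ricci}
Let $\alpha$ be a smooth closed real $(1,1)$-form such that
$c_1(K_X+bB)+\{\alpha\}$ is pseudo-effective, where $0<b<1$. Then there exist
K\"ahler metrics $\omega_k=\omega_0+\ddc\varphi_k$, with $\sup_X\varphi_k=0$, and
continuous functions $\lambda_k>0$ such that
\begin{enumerate}
\item[\rm(i)] $\omega_k^n\leq C|s|^{-2b}\omega_0^n$;
\item[\rm(ii)] $\Ric\omega_k\leq\alpha+\lambda_kg$, as Hermitian forms on $E$;
\item[\rm(iii)] $\int_X\lambda_k\,\omega_k^n\to0$ as $k\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{reg} to $\gamma:=-\Ric\omega_0+b\theta+\alpha$, we put
$\ep_k:=\int_X\nu_k\,\omega_0^n$, and we use Theorem \ref{yau} to solve
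\begin{equation}\label{MA}
\omega_k^n=c_k\frac{e^{\psi_k}}{(\ep_k+|s|^2)^b}\,\omega_0^n.
\end{equation}
The denominator is uniformly bounded from above, and
$\int_Xe^{\psi_k}\omega_0^n\geq1/C$ by Jensen's inequality. As
$\int_X\omega_k^n=\int_X\omega_0^n$, we get $c_k\leq C$. Since $\psi_k\leq0$,
this proves (i).

Let $\tau_k:=\ep_k/(\ep_k+|s|^2)$. Outside $B$, the chain rule and
\eqref{compare} give
$$\theta+\ddc\log(\ep_k+|s|^2)=\tau_k\theta+
\tau_k(1-\tau_k)\frac{\sqrt{-1}}{2\pi}\partial\ell\wedge\dbar\ell\leq C\tau_kg.$$
By continuity, the inequality between the outer terms holds on $X$. Therefore
\eqref{MA} yields
$$\Ric\omega_k=\alpha-(\gamma+\ddc\psi_k)+b\big(\theta+\ddc\log(\ep_k+|s|^2)\big)
\leq\alpha+C(\nu_k+\tau_k)g,$$
which is (ii) with $\lambda_k:=C(\nu_k+\tau_k)$. Finally, by \eqref{MA} we have
$$\int_X\nu_k\,\omega_k^n\leq C\ep_k^{1-b},\qquad
\int_X\tau_k\,\omega_k^n\leq C\int_X\tau_k|s|^{-2b}\omega_0^n.$$
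Both bounds tend to zero, the second by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{main}}

The \emph{mean curvature} of a holomorphic Hermitian vector bundle $(V,h)$, with
respect to a K\"ahler metric $\omega$, is the Hermitian form
$v\mapsto\tr_\omega\langle\Theta_h(V)v,v\rangle_h$ on $V$. Its eigenvalues are
taken with respect to $h$. We use three standard facts; for the first two, see
\cite[Chapter I]{Kob87}.
\begin{enumerate}
\item[(a)] The mean curvature of $(T_X,\omega)$ with respect to $\omega$ is
$\Ric\omega$.
\item[(b)] If $V'\subset V$ is a holomorphic subbundle with the induced metric,
then $\langle\Theta(V')v,v\rangle\leq\langle\Theta(V)v,v\rangle$ as
$(1,1)$-forms, for every $v\in V'$.
\item[(c)] A semi-positive Hermitian form $S$ on $V$ satisfies
$S\leq(\tr_hS)\,h$.
\end{enumerate}

We begin with a reduction. For $0<\eta<1$, the class
$\{\alpha\}+\eta\{\omega_0\}$ is K\"ahler. Hence, for $0<\delta<\eta$ small
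enough, $\{\alpha\}+\eta\{\omega_0\}+\delta c_1(B)$ contains a K\"ahler form
$\alpha'$, and $c_1(K_X+(1-\delta)B)+\{\alpha'\}$ is pseudo-effective. It
suffices to prove \eqref{slope} for $\alpha'$ and to let $\eta\to0$. So we may
assume that
$$\alpha\geq0\quad\text{and}\quad c_1(K_X+bB)+\{\alpha\}
\text{ is pseudo-effective for some }0<b<1.$$
Let $\omega_k$, $\varphi_k$ and $\lambda_k$ be given by Proposition \ref{ricci}.
We put $t_k:=\big(\int_X\lambda_k\,\omega_k^n\big)^{1/3}$; these positive numbers
tend to zero.

\medskip\noindent\textbf{Step 1.}
We define the metrics on $E$. Fix $A>0$ such that
$\langle\Theta_g(E)v,v\rangle_g\leq A|v|_g^2\,\omega_0$ for all $v\in E$, and set
$$g_k:=t_k^2e^{-A\varphi_k}g,\qquad h_k:=\omega_k+g_k.$$
Since $\Theta_{g_k}(E)=\Theta_g(E)+A\,\ddc\varphi_k\otimes\mathrm{Id}$, we have
$\langle\Theta_{g_k}(E)v,v\rangle_{g_k}\leq A|v|^2_{g_k}\,\omega_k$. Thus the
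mean curvature of $(E,g_k)$ with respect to $\omega_k$ is at most $nA\,g_k$.

The map $v\mapsto(\iota v,v)$ is injective on every fibre, including those over
$B$. It realizes $(E,h_k)$ as a Hermitian holomorphic subbundle of
$(T_X,\omega_k)\oplus(E,g_k)$. Let $M_k$ be the mean curvature of $(E,h_k)$ with
respect to $\omega_k$. By (a), (b) and Proposition \ref{ricci}(ii), we obtain
\begin{equation}\label{sum}
M_k\leq\Ric\omega_k+nA\,g_k\leq\alpha+\lambda_kg+nA\,g_k.
\end{equation}

\medskip\noindent\textbf{Step 2.}
We claim that there are bounded measurable functions $e_k\geq0$ such that
\begin{equation}\label{key}
M_k\leq\alpha+e_kh_k,\qquad\lim_{k\to\infty}\int_Xe_k\,\omega_k^n=0.
\end{equation}
As $\varphi_k\leq0$, we have $t_k^2g\leq g_k\leq h_k$ everywhere. Outside the set
$Z_k:=\{A\varphi_k+\ell<\log t_k\}$ we have $t_ke^{-A\varphi_k}\leq|s|^2$, so
that \eqref{compare} and (c) give
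$$g_k\leq t_k|s|^2g\leq t_k\,\omega_0\leq t_k(\tr_{\omega_k}\omega_0)\,\omega_k
\leq t_k(\tr_{\omega_k}\omega_0)\,h_k.$$
Hence \eqref{sum} implies the inequality in \eqref{key}, with
$$e_k:=t_k^{-2}\lambda_k+nA\big(t_k\tr_{\omega_k}\omega_0+\mathbf 1_{Z_k}\big).$$
Since $\omega_k$ is cohomologous to $\omega_0$, we have
$$\int_Xe_k\,\omega_k^n=t_k+n^2A\,t_k\int_X\omega_0^n+nA\int_{Z_k}\omega_k^n.$$
By \eqref{green}, the functions $A\varphi_k+\ell$ are bounded in $L^1$, so
$\int_{Z_k}\omega_0^n\leq C/|\log t_k|\to0$ by Chebyshev's inequality. By
Proposition \ref{ricci}(i), the densities $\omega_k^n/\omega_0^n$ are dominated
by a fixed integrable function. Therefore $\int_{Z_k}\omega_k^n\to0$, and the
claim is proved.

\medskip\noindent\textbf{Step 3.}
We pass to the dual bundle. By \eqref{key}, the form $S_k:=\alpha+e_kh_k-M_k$ is
semi-positive. Using $\alpha\geq0$ and (c), we get
$$-M_k\leq S_k\leq(\tr_{h_k}S_k)\,h_k.$$
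Let $\rho_k\in c_1(K_X+B)$ be the curvature form of the metric induced by $h_k$
on $\det E^\star$; then $-\tr_{h_k}M_k=\tr_{\omega_k}\rho_k$. Since
$h_k\geq\omega_k$ and $\alpha\geq0$, we also have
$\tr_{h_k}\alpha\leq\tr_{\omega_k}\alpha$ outside $B$, hence on $X$ by
continuity. The eigenvalues of the mean curvature of $E^\star$ are those of
$-M_k$, so they are all bounded from above by
\begin{equation}\label{dual}
f_k:=\tr_{\omega_k}(\rho_k+\alpha)+ne_k.
\end{equation}

\medskip\noindent\textbf{Step 4.}
Let $r$ be the rank of $\cF$. We fix a smooth metric on the line bundle
$L:=(\Lambda^r\cF)^{\star\star}$, whose first Chern class is $c_1(\cF)$, and we
endow $V:=\Lambda^r(\otimes^mE^\star)$ with the metric induced by $h_k$. Each
eigenvalue of the mean curvature of $V$ is a sum of $rm$ eigenvalues of that of
$E^\star$, hence is at most $rmf_k$.

The inclusion of $\cF$ gives a holomorphic section $u\not\equiv0$ of
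$V\otimes L^{-1}$. For $\mu>0$, the section $(\sqrt\mu,u)$ spans a trivial line
subbundle of $\cO_X\oplus(V\otimes L^{-1})$, and (b) reads
$$\ddc\log(\mu+|u|^2)\geq
\frac{|u|^2\,\Theta(L)-\langle\Theta(V)u,u\rangle}{\mu+|u|^2}.$$
Both sides are smooth on $X$. We multiply by $n\,\omega_k^{n-1}$ and apply
Stokes' formula:
$$0\geq\int_X\frac{|u|^2}{\mu+|u|^2}\big(\tr_{\omega_k}\Theta(L)-rmf_k\big)\,
\omega_k^n.$$
Since $u\neq0$ almost everywhere, we can let $\mu\to0$ by dominated convergence,
with $k$ fixed. In view of \eqref{dual} and of $\{\omega_k\}=\{\omega_0\}$, the
result is
$$\frac1r\int_Xc_1(\cF)\wedge\omega_0^{n-1}\leq
m\int_X\big(c_1(K_X+B)+\{\alpha\}\big)\wedge\omega_0^{n-1}
+m\int_Xe_k\,\omega_k^n.$$
The last term tends to zero by \eqref{key}, which proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{big}}

We follow \cite[Section 4]{CP16}, in the language of minimal models. As in that
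paper, this deduction relies on \cite{BCHM10}. The standard properties of big
divisors and volumes that we use can be found in \cite{Laz04}.

Let $L\subset\TB$ be a big line bundle. We choose an ample $\Q$-divisor $H$ such
that $L-H$ is $\Q$-effective, and we put $D_t:=K_X+B+tH$. We will show that
\begin{equation}\label{vol}
\Vol(D_t)\geq m^{-n}H^n\quad\text{for every rational $t>0$ such that $D_t$ is
big.}
\end{equation}
This is enough. Indeed, let $t_0$ be the infimum of the $t\geq0$ such that $D_t$
is big. By \eqref{vol} and the continuity of the volume, $D_{t_0}$ is big. As
bigness is an open condition, $t_0=0$.

Let $t$ be as in \eqref{vol}. For small rational $\delta>0$ the divisor
$\delta B+tH$ is ample, so by Bertini's theorem $D_t\sim_\Q K_X+\Delta$ with
$(X,\Delta)$ klt. By \cite[Theorem 1.2]{BCHM10}, a projective klt pair with
$K_X+\Delta$ big has a log terminal model $X'$. On a smooth projective common
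resolution $p:W\to X$, $q:W\to X'$, this gives
$$p^\star D_t\sim_\Q P+N,$$
where $P$ is the pull-back of a nef $\Q$-divisor on $X'$, the divisor $N$ is
effective and $q$-exceptional, and every $p$-exceptional divisor is
$q$-exceptional. In particular $P^n=\Vol(D_t)>0$, and $P^{n-1}\cdot G=0$ for
every $q$-exceptional divisor $G$.

We may assume that $B_W:=(p^\star B)_{\rm red}$ has simple normal crossings.
Logarithmic forms pull back to logarithmic forms. Hence $p^\star L$ is a subsheaf
of $\otimes^mT^\star_W\langle B_W\rangle$, and $K_W+B_W=p^\star(K_X+B)+R$ with
$R$ effective and $p$-exceptional. We apply Theorem \ref{main} to $(W,B_W)$, with
$\{\alpha\}=t\,c_1(p^\star H)$ and with K\"ahler classes tending to $c_1(P)$.
Together with the Khovanskii--Teissier inequality, this gives
$$(H^n)^{\frac1n}(P^n)^{\frac{n-1}n}\leq p^\star H\cdot P^{n-1}\leq
p^\star L\cdot P^{n-1}\leq m\,(P+N+R)\cdot P^{n-1}=mP^n,$$
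and \eqref{vol} follows.\qed

\section{Further remarks}

The same metrics give the logarithmic K\"ahler form of Miyaoka's generic
semi-positivity theorem \cite{Miy87}. Keep the hypotheses of Theorem \ref{main},
and let $\cQ\neq0$ be a torsion free quotient of $\TB$. After the reduction made
in Section 3, it follows from \eqref{key} and (c) that
$M_k\leq(\tr_{\omega_k}\alpha+e_k)h_k$. Step 4, applied to
$\cQ^\star\subset\otimes^mE$, then yields
$$\frac1{\rk\cQ}\int_Xc_1(\cQ)\wedge\omega_0^{n-1}\geq
-m\int_X\alpha\wedge\omega_0^{n-1}.$$

In Theorem \ref{main} one cannot assume only that $\{\alpha\}$ is
pseudo-effective, even if $B=0$. Let $\Gamma$ be a curve of genus at least $2$,
and let $\pi:X\to\Gamma$ be the ruled surface obtained by adding a section at
infinity $\Sigma$ to $T^\star_\Gamma$. The canonical symplectic form of
$T^\star_\Gamma$ has divisor $-2\Sigma$ on $X$. So the right-hand side of
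\eqref{slope} vanishes for $\{\alpha\}=2c_1(\Sigma)$, whereas the subsheaf
$\pi^\star K_\Gamma\subset T^\star_X$ has positive degree.

\end{document}
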